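\documentclass[aps,prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ee}[1]{\times10^{#1}}
\newcommand{\Tdata}{T_{\rm data}}

\begin{document}

\title{Design of an all-sky search for continuous gravitational waves\\ with a sensitivity depth of 100 Hz$^{-1/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present an all-sky search method for continuous gravitational waves from isolated neutron stars, and derive its cost and sensitivity between 20 and 250 Hz for the third Advanced LIGO observing run. The stack-slide template bank is replaced by quadratic pieces of frequency track, which are joined by dynamic programming. This makes two-week coherent segments affordable, and locates candidates well enough for a cheap coherent follow-up. In stationary Gaussian noise, at a false-alarm probability below 1\%, we estimate a sensitivity depth of $100\ \mathrm{Hz}^{-1/2}$. The first low-frequency Einstein@Home search reached 48.7, and the deepest published search reaches 70. Once the single-segment statistics are tabulated, the whole search needs $3.9\ee{20}$ operations on average, no more than the summation step of the latter. Sources that are steady during only one half of the run, for instance because they glitch, are detected at a depth of 80. These are analytic forecasts. No data have been analysed and no new upper limit is claimed.
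\end{abstract}

\maketitle

\section{Introduction}

This paper describes a hierarchical all-sky search for continuous gravitational waves and works out its cost and sensitivity. Such searches are compared through the sensitivity depth $\D=\sqrt{S_h}/h_0^{90\%}$, where $S_h$ is the noise spectral density and $h_0^{90\%}$ is the amplitude at which 90\% of the sources are detected. We quote $\D$ in Hz$^{-1/2}$. The first Einstein@Home search of Advanced LIGO data reached 48.7 between 20 and 100 Hz \cite{O1}. Later ones reached 56 between 20 and 800 Hz \cite{Deep}, and 70 between 30 and 250 Hz \cite{Bucket}. The last of these, the ``bucket'' search, is the deepest that we know of with a comparable spin-down range. The recent survey \cite{O4a} covers a much wider parameter space.

Our search covers frequencies from 20 to 250 Hz and frequency derivatives from $-2.7\ee{-9}$ to $3\ee{-10}$ Hz/s, which includes the ranges of \cite{O1,Bucket}. At fixed segment length and mismatch, a stack-slide bank grows as the sixth power of the time spanned, for spans well below a year. One power comes from the spin-down and five from the sky. We avoid most of this growth by building banks for two-month blocks only, and asking that templates in adjacent blocks continue each other smoothly. The resulting set of tracks is far larger than the physical bank, yet much cheaper to search.

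Several ingredients are known. Networks of polynomial pieces go back to Kolmogorov and Tikhomirov, see \cite{Networks}. Dynamic programming is used in searches for unmodelled chirps \cite{BCC,CPP} and in hidden Markov searches for continuous waves \cite{Suvorova,Sun,SOAP}. The correlation between sky position and frequency derivatives underlies \cite{GCT,Weave}. Multi-stage searches were studied in \cite{CGK}, and coherent candidates are grown from short starting segments in the radio-pulsar search of \cite{Pruning}. What we add is a network that provably contains every all-sky template, its combination with a coherent follow-up, and the resulting depth.

We do not lower any observational limit, since that requires running the search. We have not implemented or simulated it, and all numbers below come from the formulas given.

\section{The data and the model}
\label{sec:model}

We consider the two LIGO detectors in their third run, O3. Its two halves, O3a and O3b, last 183 and 147 days and are 31 days apart. The duty factors were 71\% and 76\% in O3a and 79\% in O3b \cite{GWTC}. Allowing for a 5\% loss in data preparation, the two halves hold $\Tdata=2.2\ee7$ s and $1.9\ee7$ s of data.

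The signals are those of \cite{JKS} with one spin-down parameter. We make three customary idealisations.

(i) The noise is stationary and Gaussian, with the same level in both detectors, and the data are spread evenly over each half. The statistic $2\F$ \cite{JKS} then follows a $\chi^2_4$ distribution, whose non-centrality for a perfect template is the squared signal-to-noise ratio $\rho^2$.

(ii) The loss due to a phase error $\Delta\phi$ is computed with the amplitude modulation averaged out. We call the variance $\mu$ of $\Delta\phi$ the mismatch. Since $\cos x\ge1-x^2/2$, the non-centrality is
\begin{equation}
\lambda=\rho^2\,|\langle e^{i\Delta\phi}\rangle|^2\ \ge\ \rho^2(1-\mu/2)^2 ,\qquad \mu\le2 .
\label{eq:loss}
\end{equation}
By convexity the same bound holds for a sum over segments, with $\mu$ the mean of the single-segment variances.

(iii) The phase is linearised within each sky cell. Template counts and mean mismatches are computed for a circular orbit with radius $R=499$ light-seconds and angular frequency $\Omega=1.991\ee{-7}$ s$^{-1}$.

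Every grid is given an independent, uniformly random offset, drawn once. Rounding errors are therefore independent and uniform, whatever the signal. We measure cost in arithmetic operations and comparisons, and ignore memory traffic.

\section{The search}
\label{sec:search}

The first stage, Stage 0, is run separately on the two halves. Its parameters are listed in Table~\ref{tab:setup}.

\subsection{Sky grid and segments}

As in \cite{O1}, each ecliptic hemisphere is projected on the unit disc and tiled with hexagons. Their edge is
\begin{equation}
w=0.008\,(100\ \mathrm{Hz}/f),
\end{equation}
six times longer than in the bucket search. There are $N_{\rm sky}=2\pi/(\tfrac32\sqrt3\,w^2)$ cells, up to small corrections described in Appendix~\ref{A:small}.

In each cell the data are demodulated for the central direction. A source offset by $\Delta\mathbf n$ then has the frequency track
\begin{equation}
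\nu(\tau)=f+\dot f\tau+f\,\Delta\mathbf n\cdot\mathbf v(\tau),
\end{equation}
where $\tau$ is barycentric time and $\mathbf v$ is the orbital velocity in units of the speed of light.

Each half is cut into 12 segments of length $T$. From now on time is measured in units of $T$, and frequency in units of the grid spacing $\delta f=\eta/T$. With $\omega=\Omega T$ and $\kappa=fw\Omega R/\delta f$, the derivatives of every track in the cell obey
\begin{equation}
|\nu^{(j)}|\le K_j:=\epsilon_j\,\kappa\,\omega^j,\qquad j=2,3,4 .
\label{eq:K}
\end{equation}
The factors $\epsilon_j=1.10,\,1.17,\,1.32$ allow for the eccentricity of the orbit (Appendix~\ref{A:small}).

The quadratic that best fits the phase in segment $k$, centred at $\tau_k$, has frequency and slope
\begin{align}
y_k&=\int_{-1/2}^{1/2}6(\tfrac14-s^2)\,\nu(\tau_k+s)\,ds,\nonumber\\
y'_k&=\int_{-1/2}^{1/2}30(\tfrac14-s^2)^2\,\nu'(\tau_k+s)\,ds .
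\end{align}
Both weights are positive and integrate to one. Hence the finite differences satisfy $|\Delta^jy_k|\le K_j$. Expanding the phase in Legendre polynomials, a template with frequency $z_k$ and slope $z'_k$ has mismatch
\begin{equation}
\mu_k=\frac{\pi^2\eta^2}{3}\left[(y_k-z_k)^2+\frac{(y'_k-z'_k)^2}{60}+\frac{\nu''^2}{8400}\right].
\label{eq:segmu}
\end{equation}
The last term is due to the cubic part of the phase, with $\nu''$ taken as constant over the segment.

In each segment we tabulate the statistic on a grid with spacing 1 in frequency and 5 in slope. We store the two normalised complex amplitudes $Z_k\in\mathbb C^2$, for which $2\F_k=\|Z_k\|^2$.

\begin{table}[t]
\begin{tabular}{|c|c|c|}
\hline\hline
Parameter & O3a & O3b\\
\hline
$T$ (days) & 15.25 & 12.25\\
$\eta$ & 0.45 & 0.42\\
$\omega$ & 0.2623 & 0.2107\\
$\kappa$ & 232.7 & 200.3\\
$K_2,K_3,K_4$ & 17.6, 4.92, 1.455 & 9.78, 2.19, 0.521\\
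$n_c,n_U,n_V$ & 19, 24, 14 & 11, 16, 12\\
$N_{\rm b}$ & $1.457\ee{19}$ & $5.02\ee{18}$\\
$N_{\rm path}$ & $5.9\ee{26}$ & $2.2\ee{25}$\\
$\mu_0$ & 0.287 & 0.221\\
$\theta_0$ & 137 & 132\\
$p_0$ & $1.7\ee{-10}$ & $9.0\ee{-10}$\\
\hline
$N_1$ & $4.4\ee{25}$ & $5.4\ee{24}$\\
$p_1$ & $5.1\ee{-13}$ & $2.0\ee{-12}$\\
\hline\hline
\end{tabular}
\caption{Set-up of Stage 0 and, in the last two rows, of Stage 1. The mean mismatch $\mu_0$ includes an allowance of 0.03.}
\label{tab:setup}
\end{table}

\subsection{Blocks and paths}

The segments are grouped into three blocks of four. Within a block we write
\begin{equation}
y=\alpha+\beta x+\gamma u+\zeta u_3,
\end{equation}
using the orthogonal vectors $(1,1,1,1)$, $x=(-\tfrac32,-\tfrac12,\tfrac12,\tfrac32)$, $u=(1,-1,-1,1)$ and $u_3=(-1,3,-3,1)$. Then $\gamma=(\Delta^2y_1+\Delta^2y_2)/4$ and $\zeta=\Delta^3y_1/20$.

A \emph{block template} is a triple $(a,b,c)$ with $b,c\in\mathbb Z$ and $a\in\mathbb Z+b/2$, up to the random offsets. Its four frequencies
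\begin{equation}
z=a+bx+cu
\end{equation}
lie on the segment grids, whose own offsets are chosen to match. Since $u=x^2-5/4$, its slopes are $b+2cx$, which we round to the slope grid. Its score is the sum of the four values of $2\F_k$.

To a signal we assign, in each block, the template obtained by rounding $\beta$, $\gamma$ and $\alpha$. The three errors $e_a,e_b,e_c$ are at most $1/2$ in magnitude. As $|\gamma|\le K_2/2$, only $n_c=\lceil K_2\rceil+1$ values of $c$ are needed. The number of templates per block is
\begin{equation}
N_{\rm b}=1.15\,n_c\,\frac{T\,\Delta\dot f}{\delta f}\int\frac{N_{\rm sky}\,df}{\delta f},
\end{equation}
where $\Delta\dot f=3\ee{-9}$ Hz/s and the factor 1.15 covers edge effects.

We next relate neighbouring blocks. For the right ($+$) and left ($-$) end of a block define
\begin{equation}
U^\pm=b\pm4c,\qquad V^\pm=a\pm2b+2c .
\end{equation}
Let $y_1,\dots,y_8$ belong to two consecutive blocks, L and R. Let $D_U$ and $D_V$ be the differences $U^-_{\rm R}-U^+_{\rm L}$ and $V^-_{\rm R}-V^+_{\rm L}$, evaluated with the exact coefficients $(\alpha,\beta,\gamma)$ in place of $(a,b,c)$. As linear forms in $y_1,\dots,y_8$ they are
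\begin{align*}
10D_U&=(-7,11,9,-13,-13,9,11,-7),\\
20D_V&=(-3,9,1,-27,27,-1,-9,3).
\end{align*}
Comparing coefficients gives
\begin{align*}
D_U&=-\Delta^4(0.7y_1+1.7y_2+1.7y_3+0.7y_4),\\
D_V&=-0.2\,\Delta^3y_3+0.15\,\Delta^4(y_3+y_4-y_1-y_2).
\end{align*}
Rounding changes each of $U^\pm$ and $V^\pm$ by at most $5/2$. The templates assigned to any signal in the cell therefore satisfy
\begin{align}
|U^-_{\rm R}-U^+_{\rm L}|&\le W_U:=5+4.8K_4,\nonumber\\
|V^-_{\rm R}-V^+_{\rm L}|&\le W_V:=5+0.2K_3+0.6K_4 .
\label{eq:junction}
\end{align}

A \emph{path} is a triple of block templates that obeys Eq.~(\ref{eq:junction}) at both junctions. Its score $S$ is the sum of its twelve values of $2\F_k$. We have shown that every signal is assigned a path. A template has at most $n_cn_Un_V$ neighbours on each side, with $n_U=\lfloor2W_U\rfloor+1$ and $n_V=\lfloor2W_V\rfloor+1$. So there are at most
\begin{equation}
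N_{\rm path}=N_{\rm b}\,(n_cn_Un_V)^2
\end{equation}
paths.

\subsection{Mismatch}

Averaged over a block, $(y_k-z_k)^2$ equals $e_a^2+\tfrac54e_b^2+e_c^2+5\zeta^2$. The first three terms have mean $13/48$.

The slope error has three parts. The term $e_b+2xe_c$ has mean square $6/12$, and the rounding to the slope grid has mean square $25/12$. The remainder is $y'_k-\beta-2\gamma x_k$. To leading order in $\omega$ the track is cubic within a block, so that $\zeta=\nu'''/20$ and the remainder is $[(3x_k^2-2.05)/6-1/140]\,\nu'''$, with mean square $0.326\,\nu'''^2$.

Each component of a point uniform in a hexagon has variance $5w^2/24$. The mean square of $\nu^{(j)}$ is thus $\tfrac5{24}\kappa^2\omega^{2j}$, and Eq.~(\ref{eq:segmu}) has mean
\begin{equation}
\frac{\pi^2\eta^2}{3}\left[\frac{13}{48}+\frac{31}{720}+\frac{5\kappa^2}{24}\left(0.018\,\omega^6+\frac{\omega^4}{8400}\right)\right].
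\end{equation}
This is 0.257 for O3a and 0.191 for O3b. Adding 0.03 for the effects in Appendix~\ref{A:small} gives the values $\mu_0$ in Table~\ref{tab:setup}.

\subsection{Finding the loud paths}

Stage 0 returns every path with $S\ge\theta_0$. Let $S_1,S_2,S_3$ be the block scores. We form the table
\begin{multline}
M_1(U,V)=\max\{S_1:\ |U^+-U|\le W_U,\\ |V^+-V|\le W_V\},
\end{multline}
and the corresponding table $M_3$ from $S_3$ and $(U^-,V^-)$. Once the middle template is fixed, the outer blocks can be chosen independently. The loudest path through it therefore has score
\begin{equation}
M_1(U^-,V^-)+S_2+M_3(U^+,V^+).
\label{eq:best}
\end{equation}

To build $M_1$ we first maximise over $c$ at fixed $(U^+,V^+)$. This takes three additions and one comparison per template, and leaves $N_{\rm b}/n_c$ entries. We then take a sliding maximum along $V$, and another along $U$. A sliding maximum needs three comparisons per entry for any window length \cite{vanHerk}. We double this, because alternate rows are staggered by half a unit in $V$. Evaluating Eq.~(\ref{eq:best}) and comparing it with $\theta_0$ takes six operations. The total is
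\begin{equation}
C_0=(14+24/n_c)\,N_{\rm b},
\label{eq:C0}
\end{equation}
whatever the data. A stack-slide bank with the same segments and mismatch would be larger than $N_{\rm b}$ by a factor of order $3^6$.

When Eq.~(\ref{eq:best}) reaches $\theta_0$, we list the loud paths by undoing the maximisations in reverse order, first in block 1 and then in block 3. At each step we descend only into entries that can still reach $\theta_0$, and each such entry yields at least one path. No path is missed, and listing takes at most $2(n_U+n_V+4n_c)\le228$ operations per path. In noise a given path is listed with probability $p_0=P(\chi^2_{48}\ge\theta_0)$.

\section{Hierarchical follow-up}

The follow-up uses lattices of physical templates which are cubic in the coherent phase metric. A lattice of side $\ell$ has mean mismatch $\ell^2/3$. The numbers of points are computed in Appendix~\ref{A:lattice}.

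\subsection{Stage 1}

Each half has a lattice with $\ell=0.5$ and $N_1$ points. For each listed path we examine the lattice points to which that path is assigned.

The nine coefficients $(\alpha,\beta,\gamma)$ of the three blocks are affine functions of the four signal parameters. The wanted points lie in the ellipsoid
\begin{equation}
\sum_{\rm blocks}\left[(\alpha-a)^2+\tfrac54(\beta-b)^2+(\gamma-c)^2\right]\le\frac{39}{16}.
\label{eq:ellipsoid}
\end{equation}
Most paths are unphysical, and a least-squares fit shows that their ellipsoid is empty. We charge 400 operations per path for the listing and this fit. Otherwise we enumerate the ellipsoid \cite{FP} and keep the points that round to the path.

On average a lattice point lies in the ellipsoids of 130 paths, this being the nine-dimensional volume of the region (\ref{eq:ellipsoid}). We charge 10 operations per visit, which is generous because the rounding conditions are intervals along the frequency axis.

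For each point kept we compute
\begin{equation}
X_1=\frac1{12}\Big\|\sum_{k=1}^{12}e^{-i\phi_k}Z_k\Big\|^2 .
\end{equation}
Here the $Z_k$ are the stored amplitudes of the path, and $\phi_k$ is the mean phase of the lattice point relative to the template of segment $k$. Including the visits, we charge 2000 operations per point.

A point survives if $X_1\ge\theta_1=42$. The statistic $X_1$ is the squared norm of a four-dimensional orthogonal projection of $(Z_1,\dots,Z_{12})$, so $X_1$ and $S-X_1$ are independent. In noise, $X_1/2$ and $S/2$ are distributed as the 2nd and the 24th arrival times of a unit Poisson process. At most one arrival may precede $\theta_1/2$, and the probability of passing both stages is
\begin{multline}
p_1=e^{-\theta_1/2}\Big[P(\chi^2_{48}>\theta_0-\theta_1)\\+\frac{\theta_1}{2}\,P(\chi^2_{46}>\theta_0-\theta_1)\Big].
\end{multline}

\subsection{Stage 2}

The whole run has a lattice with $\ell=0.7$ and $N_2=4.85\ee{27}$ points. We examine a point if its nearest Stage-1 point survived in \emph{either} half. These points are found by enumerating the ball around the survivor's cell, which has $\pi^2/2$ times the volume of the cell.

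We compute the analogue $X_2$ of $X_1$ over all 24 segments. It uses the stored amplitudes nearest to the point's own track, weighted by the square root of the amount of data. We charge 1000 operations per point, and keep those with $X_2\ge\theta_2=84$.

\subsection{Stage 3}

Each surviving cell is divided into $2^4$ equal parts. At their centres the coherent $\F$-statistic of the whole run is computed directly, at a charge of $2\ee6$ operations each, or 175 per hour of data. A candidate is reported if $2\F\ge\theta_3=153$.

\subsection{Sources that are steady in one half only}
\label{sec:half}

Stages 2 and 3 require phase coherence over the whole year, which a glitch would destroy. We therefore also subdivide each Stage-1 cell with $X_1\ge76$ into $2^4$ parts, and compute $2\F$ on that half alone, at $10^6$ operations each. A candidate is reported if $2\F\ge143$. This branch does not depend on what the source does in the other half.

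\section{Results}

\subsection{False alarms and cost}

Write $Q(\theta)=(1+\theta/2)e^{-\theta/2}$ for the tail of $\chi^2_4$. A report requires one of the final templates to cross its threshold. The false-alarm probability of the entire search is thus at most
\begin{equation}
16N_2\,Q(153)+16\sum_{\rm halves}N_1\,Q(143)=0.009 .
\end{equation}

The expected cost of a step is the number of its templates, times the probability that one is examined, times the charge. This needs no independence between templates. The sum in Table~\ref{tab:cost} is $3.94\ee{20}$ operations. The bucket search sums 18 segments for each of $2.2\ee{19}$ templates, which takes $3.96\ee{20}$ operations. That figure leaves out its line-robust statistic and its follow-up.

Neither count includes the single-segment tables. Ours have $12N_{\rm b}/(5n_c)$ entries per half, $2.9\ee{18}$ in all. The bucket search computes $4.1\ee{16}$ entries for each coarse spin-down value, so our tables correspond to 72 such values. This is a spacing of $31/T_{\rm coh}^2$, with $T_{\rm coh}$ its segment length. We do not know its actual coarse spacing. The search \cite{O1} used the much finer $7.4/T_{\rm coh}^2$.

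\begin{table}[t]
\begin{tabular}{|l|c|c|}
\hline\hline
Step & Expected cost & Value$/10^{19}$\\
\hline
Stage 0 & $\sum C_0$ & 30.35\\
Listing & $400\sum N_{\rm path}\,p_0$ & 4.87\\
Stage 1 & $2000\sum N_1\,p_0$ & 2.49\\
Stage 2 & $1000\,N_2\sum p_1$ & 1.20\\
Stage 3 & $3.2\ee7\,N_2\,Q(84)$ & 0.38\\
One half & $1.6\ee7\sum N_1\,Q(76)$ & 0.10\\
\hline
Total & & 39.4\\
\hline\hline
\end{tabular}
\caption{Operation counts in Gaussian noise. Sums run over the two halves.}
\label{tab:cost}
\end{table}

\subsection{Detection probability}

Given a signal, take its nearest Stage-2 point, the nearest Stage-1 points to that one, and their two paths. The signal is reported if this chain passes Stages 0 and 1 in at least one half, and then passes Stages 2 and 3. The noise in the two halves is independent, so the probability of missing it obeys
\begin{equation}
P_{\rm miss}\le\prod_{\rm halves}(P_0+P_1)+P_2+P_3 .
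\label{eq:miss}
\end{equation}
Here $P_0$, $P_2$ and $P_3$ are the probabilities that $S$, $X_2$ and $2\F$ fall below their thresholds, and
\begin{align}
P_1&=P(S\ge\theta_0,\ X_1<\theta_1)\nonumber\\
&\le P(X_1<\theta_1)\,P(S-X_1>\theta_0-\theta_1).
\label{eq:P1}
\end{align}

For a $\chi^2_k$ variable $X$ with non-centrality $\lambda$ we use the bound, proved in Appendix~\ref{A:gauss},
\begin{equation}
P(X<\theta)\le\Phi\!\left(\frac{\sqrt\theta-\sqrt{\lambda+m}}{\sigma}\right),\quad
\sigma^2=\frac{\lambda+m'}{\lambda+m}.
\label{eq:gauss}
\end{equation}
The function $\Phi$ is the normal distribution function. The constants $(m,m')$ are $(46.3,23.1)$ for $k=48$ and $(2.37,1.13)$ for $k=4$.

The non-centralities follow from Eq.~(\ref{eq:loss}). At Stage 2 the mean mismatch is 0.28, made up of 0.08 from the segment grids, 0.18 from the lattice and an allowance of 0.02. At Stage 3 it is $0.045+0.02$. Both lattice terms include 10\% for the gap between the halves. At Stage 1 it is $\mu_0+0.083+0.13$, the last term being the Stage-2 rounding error as seen in one half (Appendix~\ref{A:small}).

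\subsection{Sensitivity depth}

We average over sky position, polarisation angle $\psi$ and inclination $\iota$ as in \cite{DPW}. Let $s$ be the sine of the declination. The beam patterns of \cite{JKS}, averaged over a day and over the two sites, have mean squares
\begin{align}
A&=0.161+0.107s^2-0.048s^4,\nonumber\\
B&=0.210+0.010s^2,
\end{align}
and their cross term vanishes. Put $g=5(A\cos^22\psi+B\sin^22\psi)$ and $g'=5(A+B)-g$. Since $A+B\ge0.37$,
\begin{align}
\rho^2&=\frac{\Tdata}{20\D^2}\left[g(1+\cos^2\iota)^2+4g'\cos^2\iota\right]\nonumber\\
&\ge\frac{\Tdata}{20\D^2}\,q,\qquad q:=g+(7.4-2g)\cos^2\iota .
\end{align}
At $\D=100$ this gives $\rho^2\ge110\,q$ in O3a and $\rho^2\ge95\,q$ in O3b.

Equations (\ref{eq:miss})--(\ref{eq:gauss}) are bounds within the model. Their population average is a numerical estimate, made as follows.

The factor $g$ has mean 1, standard deviation 0.079 and skewness $-0.80$. We use the two-point rule with these moments, which has $g=0.88$ and 1.05 with weights 0.31 and 0.69.

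We treat the scatter of the mismatch as Gaussian. A standard deviation $\sigma_\mu$ then adds $[\lambda\sigma_\mu/(2-\mu)]^2/(\lambda+m)$ to $\sigma^2$. At Stage 0 the nine rounding errors contribute 0.054 in O3a and 0.047 in O3b. The sky and lattice offsets raise these to about $\sigma_\mu=0.07$ and 0.055. At Stages 2 and 3 we have $\sigma_\mu=0.08$ and 0.02.

The term $P_1$ is small. It is largest for O3b at $q=0.88$. There $X_1$ and $S-X_1$ have non-centralities of about 51 and 15, and Eq.~(\ref{eq:P1}) gives $0.19\times0.009\approx0.002$. To allow for scatter we set $P_1=0.01$ throughout.

\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline\hline
$g$ & $|\cos\iota|$ & $q$ & $P_0$(O3a) & $P_0$(O3b) & $P_2+P_3$ & Eq.~(\ref{eq:miss})\\
\hline
0.88 & 0.0 & 0.880 & 0.825 & 0.834 & 0.251 & 0.956\\
 & 0.1 & 0.936 & 0.760 & 0.773 & 0.138 & 0.741\\
 & 0.2 & 1.106 & 0.526 & 0.548 & 0.012 & 0.311\\
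 & 0.3 & 1.388 & 0.189 & 0.206 & 0.000 & 0.043\\
 & 0.4 & 1.782 & 0.022 & 0.024 & 0.000 & 0.001\\
\hline
1.05 & 0.0 & 1.050 & 0.607 & 0.626 & 0.030 & 0.422\\
 & 0.1 & 1.103 & 0.530 & 0.552 & 0.013 & 0.316\\
 & 0.2 & 1.262 & 0.317 & 0.339 & 0.001 & 0.115\\
 & 0.3 & 1.527 & 0.096 & 0.107 & 0.000 & 0.012\\
 & 0.4 & 1.898 & 0.010 & 0.011 & 0.000 & 0.000\\
\hline\hline
\end{tabular}
\caption{Probabilities of missing a signal at depth $\D=100$. Sources with $|\cos\iota|>0.4$ contribute less than 0.001.}
\label{tab:miss}
\end{table}

The values are given in Table~\ref{tab:miss}. Integrating over $|\cos\iota|\in[0,1]$ with the trapezoidal rule, the fraction of sources missed is
\begin{equation}
0.31\times0.157+0.69\times0.065=0.094 .
\end{equation}
The search thus detects 90\% of the population at
\begin{equation}
\D\simeq100\ \mathrm{Hz}^{-1/2}.
\end{equation}
For comparison, an exhaustive coherent search of all $7.8\ee{28}$ Stage-3 templates would miss a signal with probability $P_3$ alone, and would reach $\D\simeq115$.

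For the branch of Sec.~\ref{sec:half} we add the probabilities of failing its three thresholds. The mean mismatches are $\mu_0$, $\mu_0+0.083$ and 0.041. For a source that is steady only in O3b, at $\D=80$, the three terms average to 0.014, 0.008 and 0.073, with sum 0.095. In O3a the sum is about 0.05. The depth is therefore at least about 80 for any source that follows the signal model through one half of the run.

\subsection{Check against the published search}

We can apply the same estimate to the bucket search, which used O3a. It has 72 degrees of freedom and loses on average 48\% of $\rho^2$. It keeps $1.4\ee7$ candidates from $2.2\ee{19}$ templates, which in Gaussian noise corresponds to a threshold of 192.5.

At $\D=70$ the non-centrality is $116.7\,q$. With $(m,m')=(70.3,35)$ and no scatter, the fraction missed is $0.31\times0.156+0.69\times0.084=0.106$. The predicted recovery is 89\%, and the recovery measured with injections at this depth is also 89\% \cite{Bucket}. The agreement is closer than our approximations warrant, but it suggests that the model does not overstate the depth by more than a few per cent.

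\section{Conclusions}

Joining two-month pieces of frequency track finds all loud tracks among $6\ee{26}$ in a fixed $3\ee{20}$ operations, plus a few hundred per track found. With a coherent follow-up seeded from either half of O3, we forecast a sensitivity depth of 100 Hz$^{-1/2}$ at the operation count of the bucket search. This is twice the depth of \cite{O1}, whose band takes about 7\% of the cost, and 1.4 times that of \cite{Bucket}. Part of the gain comes from using the whole run. On O3a alone the forecast still exceeds 80.

A null result would lower the amplitude and ellipticity limits of \cite{Bucket} by a factor of 0.7, and would extend the volume probed by a factor of 2.9. At equal noise level the best amplitude limit would go from $6.5\ee{-26}$ to about $4.6\ee{-26}$.

Real data will need more than we have given. Spectral lines leave Eq.~(\ref{eq:C0}) unchanged, but they add candidates and so raise the cost of the follow-up. Stage 0 works with any single-segment score, including line-robust ones \cite{Keitel}, although the thresholds must then be recomputed. An operation count is also not a running time. An implementation and an injection study are needed before the forecast can become an upper limit.

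\appendix

\section{Lattice sizes}
\label{A:lattice}

Over a span $L$ centred on $\tau=0$, the phase is a combination of $2\pi\tau$, $\pi\tau^2$, $2\pi fR\sin\Omega\tau$ and $2\pi fR\cos\Omega\tau$. We orthogonalise these functions in this order, after removing their means. The first two have norms $\pi L/\sqrt3$ and $\pi L^2/\sqrt{180}$. The Legendre expansion of a plane wave gives the others as $2\pi fR\,\sigma_s$ and $2\pi fR\,\sigma_c$, where
\begin{align}
\sigma_s^2&=\frac12-\frac{\sin2\xi}{4\xi}-3j_1(\xi)^2,\nonumber\\
\sigma_c^2&=\frac12+\frac{\sin2\xi}{4\xi}-j_0(\xi)^2-5j_2(\xi)^2 .
\end{align}
Here $\xi=\Omega L/2$ and the $j_l$ are spherical Bessel functions. The two discs have total area $2\pi$, so a lattice of side $\ell$ has
\begin{equation}
N=\frac{1.15}{\ell^4}\,\frac{\pi L}{\sqrt3}\,\frac{\pi L^2\Delta\dot f}{\sqrt{180}}\,2\pi\sigma_s\sigma_c\int(2\pi fR)^2df
\end{equation}
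points. For $L=147$, 183 and 361 days, $(\sigma_s,\sigma_c)$ equals $(0.0466,0.00754)$, $(0.0855,0.0174)$ and $(0.433,0.188)$.

\section{Small corrections}
\label{A:small}

\emph{Eccentricity.} The Fourier series of a Kepler orbit with $e=0.0167$ raises the bound on $\nu^{(j)}$ by a factor $1+2^je+\tfrac38\,3^{j+1}e^2+\dots$, which is 1.07, 1.14 and 1.29 for $j=2,3,4$. The further 2\% in $\epsilon_j$ covers lattice points just outside a hexagon.

\emph{Cells.} We cap $w$ at 0.015, which adds 1\% to the counts. Near the ecliptic a hexagon spans a large range of the third component $n_z$, and we cut it into slabs of thickness $10w$. This is needed only for $|n_z|<0.2$, and adds about $\int_0^{0.2}(0.2/n_z)\,2n_z\,dn_z=8\%$. The remainder of the factor 1.15 covers the edges of the parameter ranges.

\emph{Rotation, Moon and beam patterns.} These are evaluated at the centre of the cell. The rotational and lunar delays have amplitudes 0.017 s and 0.016 s. With $fw=0.8$ Hz, the offset in the ecliptic plane gives a mean phase variance of 0.003. The offset in $n_z$ has a mean square of about $2.5w^2$ and gives 0.0015. The beam-pattern loss is of the order of the squared angular offset, about 0.002 at most on average. We allow 0.02 at every stage for these effects and for numerical losses.

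\emph{Lattice offsets.} The paths in Eq.~(\ref{eq:miss}) belong to lattice points and not to the signal itself. To estimate the effect we approximate the four orthonormal phase functions by Legendre polynomials of degrees 1 to 4. Their mean-square slopes add up to $600/L^2$, so a lattice adds $50(T/L)^2\ell^2/12$ to the mismatch within a segment. This is 0.007 for Stage 1 and at most 0.004 for Stage 2, and accounts for the extra 0.01 in $\mu_0$. On half of their interval the polynomials have variances $1/4$, 1, $57/64$ and 1. The Stage-2 lattice thus adds $3.14\,\ell^2/12=0.13$ to the coherent mismatch of one half.

\section{Proof of Eq.~(\ref{eq:gauss})}
\label{A:gauss}

Write $X=(\sqrt\lambda+G)^2+Y^2$, with $G$ standard normal and $Y^2$ an independent $\chi^2_{k-1}$ variable with median $m$. Ehrhard's inequality \cite{Ehrhard} states that $\Phi^{-1}$ of the Gaussian measure is concave under Minkowski combinations of convex sets. Applied to balls, it shows that $r\mapsto\Phi^{-1}(P(Y\le r))$ is concave.

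Hence $Y$ is a convex increasing function of a standard normal variable $G'$, and lies above its tangent at $G'=0$:
\begin{equation}
Y\ge\sqrt m+tG',\qquad t=\frac{1}{\sqrt{2\pi}\,p_Y(\sqrt m)},
\end{equation}
where $p_Y$ is the density of $Y$. One finds $t=0.706$ for $k=48$ and $t=0.690$ for $k=4$. By the Cauchy--Schwarz inequality,
\begin{align}
\sqrt X&\ge\frac{\sqrt\lambda\,(\sqrt\lambda+G)+\sqrt m\,Y}{\sqrt{\lambda+m}}\nonumber\\
&\ge\sqrt{\lambda+m}+\frac{\sqrt\lambda\,G+t\sqrt m\,G'}{\sqrt{\lambda+m}} .
\end{align}
The last expression is normal, with the variance given in Eq.~(\ref{eq:gauss}) for $m'=t^2m$. This proves the bound.

\end{document}
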